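\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Weak $1/4$-pinching without the holonomy classification]{Weakly $1/4$-pinched manifolds without the holonomy classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of M.~Berger \cite{Berger-pinching} and W.~Klingenberg \cite{Klingenberg}, a complete, simply connected manifold with sectional curvatures between $1$ and $4$ is a topological sphere unless it is a symmetric space. S.~Brendle and R.~Schoen \cite{BS2} turned this into a smooth classification, assuming only pointwise pinching. We give a short proof of their result. Throughout, manifolds are connected.

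\begin{theorem}[Brendle--Schoen]
\label{pinching}
Consider a compact Riemannian manifold $M$ of dimension $n \geq 4$ whose sectional curvatures satisfy $0 \leq K_{\max}(p) \leq 4 K_{\min}(p)$ at each point $p$. Then $M$ is locally symmetric or diffeomorphic to a spherical space form.
\end{theorem}

The same argument proves their main theorem:

\begin{theorem}[Brendle--Schoen]
\label{main}
Consider a compact, locally irreducible Riemannian manifold $M$ of dimension $n \geq 4$ such that the isotropic curvature of $M \times \mathbb{R}^2$ is nonnegative. Then $M$ is diffeomorphic to a spherical space form, or its universal cover is K\"ahler and biholomorphic to $\mathbb{CP}^{n/2}$, or its universal cover is isometric to a compact symmetric space.
\end{theorem}

The proof in \cite{BS2} applies Bony's strong maximum principle \cite{Bony} on the frame bundle, and then goes through Berger's list of holonomy groups \cite{Berger-holonomy}. The K\"ahler case is settled by Mok's uniformization theorem \cite{Mok}, and the quaternionic-K\"ahler case by a theorem of Chow and Yang \cite{Chow-Yang}. Individual steps have since been reworked by Gu \cite{Gu}, Brendle \cite{Brendle}, and Wilking \cite{Wilking}, but these treatments retain Bony's principle and Berger's list.

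We use none of these four theorems. Apart from standard material, we need only two results about \textit{strictly} positive curvature: the convergence theorem of \cite{BS1} and the solution of the Frankel conjecture. Both underlie the original proof as well, the second as part of Mok's theorem. They are stated in Section 4, and Theorem \ref{pinching} needs only the first.

The argument has three steps. The first is a comparison with a linear equation. Under either hypothesis, the curvature operator $R$ is nonnegative on decomposable complex two-vectors. Along the Ricci flow, we solve
\[D_t S = \Delta S + 2R^2, \qquad S(0) = 0.\]
The weak maximum principle shows that $R$ dominates $S$ on decomposable two-vectors. Unlike $R$, the operator $S$ is positive semidefinite, so Hamilton's classical argument \cite{Hamilton} shows that its kernel is parallel. As a result, at each positive time there is a constant $c>0$ such that
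\begin{equation}
\label{key}
R(v,\bar v) \geq c \, |\pi v|^2 \qquad \text{for all decomposable $v$,}
\end{equation}
where $\pi$ is the orthogonal projection to the holonomy algebra. Second, if the metric is Einstein, then (\ref{key}) leaves room to subtract a multiple of the holonomy average of $R$. A second use of the comparison shows that $R$ equals this average, and so is parallel. Third, if the metric is not Einstein, linear algebra shows that the holonomy algebra is $\so(n)$ or $\mathfrak{u}(n/2)$. In these two cases, (\ref{key}) is the strict positivity we need.

Several ideas come from earlier work. The formulation by complex two-vectors is due to Ni and Wolfson \cite{Ni-Wolfson}. They also bound $R$ from below by a solution of the scalar heat equation (see also \cite{Richard}), which gives strict positivity when it is already present at one point. Lemma \ref{second.variation} is Wilking's form \cite{Wilking} of Mok's second variation argument, with an added semidefinite term. Proposition \ref{einstein} is a special case of the main theorem of \cite{Brendle}. Brendle's proof uses Berger's list, and splits off the curvature tensors of $S^n$ and $\mathbb{HP}^m$ in separate arguments. Ours makes this idea uniform by averaging over the holonomy group, a device used by Simons \cite{Simons}. Finally, Proposition \ref{non.einstein} is a known consequence of the holonomy classification (see \cite{Cleyton-Swann}, Theorem 4.13). We have not found the comparison with $S$, or the direct proofs of Propositions \ref{non.einstein} and \ref{einstein}, in the literature.

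Section 2 contains the linear algebra. In Section 3, we prove (\ref{key}) and treat Einstein metrics. In Section 4, we deduce Theorems \ref{main} and \ref{pinching}.

\section{Algebraic properties of curvature operators}

Let $V$ be a Euclidean vector space. We identify $\Lambda^2 V$ with $\so(V)$, with inner product $\langle X,Y \rangle = -\frac{1}{2} \tr(XY)$, and extend all inner products complex bilinearly. The identity of $\so(V)$, which is the curvature operator of the unit sphere, is denoted by $I$. An element $v \in \so(V) \otimes \mathbb{C}$ is \textit{decomposable} if $v = z \wedge w$ with $z,w \in V \otimes \mathbb{C}$. For a symmetric operator $P$ on $\so(V)$, we put $P(v,\bar v) = \langle Pv,\bar v \rangle$. We write $P \geq 0$ if $P$ is positive semidefinite, and
\[P \succeq 0 \quad \text{if $P(v,\bar v) \geq 0$ for all decomposable $v$.}\]
Thus $R \succeq 0$ means nonnegative complex sectional curvature. It implies nonnegative sectional curvature.

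The commutative product $\#$ of symmetric operators is defined by
\[\langle (P \# P') X,Y \rangle = -\tfrac{1}{2} \tr(\ad_X P \, \ad_Y P').\]
We set $P^\# = P \# P$ and $Q(P) = P^2 + P^\#$. If $\{b_\alpha\}$ is an orthonormal eigenbasis of $P$ with eigenvalues $\lambda_\alpha$, then computing the trace in this basis gives
\begin{equation}
\label{sharp}
P \# P' = -\tfrac{1}{2} \sum_\alpha \lambda_\alpha \, \ad_{b_\alpha} P' \ad_{b_\alpha}.
\end{equation}
If $P$ is a curvature operator, that is, if it satisfies the first Bianchi identity, then its Ricci endomorphism is $\Ric = -\sum_\alpha \lambda_\alpha b_\alpha^2$. Moreover, by Lemma 2.1 in \cite{Bohm-Wilking},
\begin{equation}
\label{bianchi}
PX + (P \# I)X = \tfrac{1}{2} \{\Ric,X\} \qquad \text{for $X \in \so(V)$,}
\end{equation}
where $\{A,X\} = AX+XA$. When the image of $P$ lies in a subalgebra $\h$, only elements $b_\alpha \in \h$ contribute to the sums above.

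\begin{lemma}
\label{second.variation}
Suppose that $N \succeq 0$ and $S \geq 0$. If $v$ is decomposable and $N(v,\bar v) = 0$, then $(N+S)^\#(v,\bar v) \geq 0$.
\end{lemma}

\textbf{Proof.}
Write $v = z \wedge w$, and let $X \in \so(V) \otimes \mathbb{C}$. The holomorphic curve $v(\zeta) = e^{\zeta X} z \wedge e^{\zeta X} w$ has derivative $[X,v]$ at $0$. The function $N(v(\zeta),\overline{v(\zeta)})$ has a minimum at $0$, so applying $\partial_\zeta \partial_{\bar\zeta}$ gives $N([X,v],\overline{[X,v]}) \geq 0$.

Hence the Hermitian form $P = N+S$ is nonnegative on the image $U$ of $T = \ad_v$. Being real, it is also nonnegative on $\overline{U}$, which is the image of $T^* = -\ad_{\bar v}$. Therefore $TPT^*$ is positive semidefinite, and its image lies in $U$. Computing in an eigenbasis of $TPT^*$, we get $2P^\#(v,\bar v) = \tr(TPT^*P) \geq 0$. \qed

\medskip

The next two statements take the place of Berger's list.

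\begin{lemma}
\label{anticommutator}
Let $\h \subset \so(V)$ be a subalgebra acting irreducibly on $V$, and let $\mathbb{K}$ be the algebra of endomorphisms commuting with $\h$. Let $\p$ be the space of symmetric endomorphisms $A$ with $\{A,\h\} \subset \h$. If $\p \neq \mathbb{R} \id$, then $\h$ consists of all skew endomorphisms commuting with $\mathbb{K}$.
\end{lemma}

\textbf{Proof.}
The endomorphisms $T$ such that $X \mapsto TX + XT^t$ preserves $\h$ form a Lie algebra. Its symmetric elements form $\p$, and its skew elements form a subalgebra $\mathfrak{n} \supset \h$. Hence $[\mathfrak{n},\p] \subset \p$ and $[\p,\p] \subset \mathfrak{n}$. Note also that $\p$ is not commutative. Otherwise, for $A \in \p$ and $Y \in \h$, the symmetric endomorphism $[A,Y] \in \p$ would satisfy $\tr([A,Y]^2) = -\tr(Y[A,[A,Y]]) = 0$, and $A$ would be scalar by Schur's lemma.

\textit{Step 1: A symmetric endomorphism $C$ commuting with $\p$ is scalar.} Let $A,A' \in \p$ and $Y \in \h$. By the Jacobi identity, $[C,Y]$ commutes with $\p$. Replacing $Y$ by $\{A,Y\} \in \h$, we see that $[C,\{A,Y\}] = 2A[C,Y]$ commutes with $\p$, too. Therefore
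\[[A',A] \, [C,Y] = 0.\]
The common kernel of all the commutators $[A',A]$ is a proper $\h$-invariant subspace of $V$, so it is zero. Thus $C$ commutes with $\h$, and is scalar.

\textit{Step 2: $X^2 \in \p$ for every $X \in \h$.} Write $X^2 = B+C$, where $B \in \p$ and $C$ is symmetric and orthogonal to $\p$ for the trace form. Let $A \in \p$. Since $[A,X^2] = [\{A,X\},X] \in \h$, the endomorphism $Z = [A,C] = [A,X^2] - [A,B]$ lies in $\mathfrak{n}$. Hence $\tr(Z^2) = \tr(C[Z,A]) = 0$, and so $Z = 0$. By Step 1, $C$ is scalar. As $\id \in \p$, we conclude that $C = 0$.

By polarization, $\{\h,\h\} \subset \p$. The formula $2XT = [X,T] + \{X,T\}$ now shows that $\h \oplus \p$ is stable under left multiplication by $\h$. So $\h \oplus \p$ contains the associative algebra generated by $\id$ and $\h$. By the double commutant theorem, this algebra is $\operatorname{End}_{\mathbb{K}}(V)$. Its skew elements therefore lie in $\h$. \qed

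\begin{proposition}
\label{non.einstein}
Let $R$ be a curvature operator whose image lies in an irreducible subalgebra $\h \subset \so(V)$. If $\Ric$ is not scalar, then $\h = \so(V)$, or $\h = \mathfrak{u}(V,J)$ for an orthogonal complex structure $J$.
\end{proposition}

\textbf{Proof.}
By (\ref{sharp}) and (\ref{bianchi}), we have $\{\Ric,\h\} \subset \h$, so Lemma \ref{anticommutator} applies. The division algebra $\mathbb{K}$ is closed under transposition, commutes with $\Ric$, and has only scalars as symmetric elements. Let $J,J' \in \mathbb{K}$ be skew. Then $(R \# I)J = 0$ by (\ref{sharp}), so (\ref{bianchi}) gives $\Ric J = RJ \in \h$. This element commutes with $J'$, that is, $\Ric \, [J,J'] = 0$. Since $\Ric \neq 0$, the element $[J,J'] \in \mathbb{K}$ is not invertible, and must vanish. Thus $\mathbb{K}$ is commutative. It is therefore $\mathbb{R}$, or $\mathbb{R} \oplus \mathbb{R}J$ for an orthogonal complex structure $J$. \qed

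\section{A comparison principle for the Ricci flow}

Let $g(t)$, $t \in [0,T)$, be a Ricci flow on a compact manifold $M$. The formula $D_t x = \partial_t x - \Ric(x)$ for vector fields $x$ extends the Levi-Civita connections to a metric connection over $M \times [0,T)$. By \cite{Hamilton}, the curvature operator solves
\begin{equation}
\label{evolution}
D_t P = \Delta P + 2Q(P).
\end{equation}
We use the weak maximum principle in the following form: if a symmetric endomorphism $N$ of a tensor bundle satisfies $(D_t - \Delta)N \geq 0$, then the inequality $N \geq 0$ is preserved.

\begin{proposition}
\label{comparison}
Let $P$ be a field of symmetric operators on $\so(TM)$ which solves (\ref{evolution}) and satisfies $P(0) \succeq 0$. Let $S$ be the solution of the linear problem
\[D_t S = \Delta S + 2P^2, \qquad S(0) = 0.\]
Then $S \geq 0$ and $P \succeq S$ on $M \times [0,T)$. In particular, $P \succeq 0$.
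\end{proposition}

\textbf{Proof.}
Since $P^2 \geq 0$, we have $S \geq 0$. Fix $\tau < T$, and choose $C>0$ so that $|(P+\varphi I)^\# - P^\#| \leq C\varphi$ on $M \times [0,\tau]$ for all $\varphi \in [0,1]$. Put
\[N = P - S + \varphi I, \qquad \varphi = \varepsilon \, e^{3Ct}, \qquad 0 < \varepsilon \leq e^{-3C\tau}.\]
We claim that $N(v,\bar v) > 0$ for all decomposable unit vectors $v$ and all $t \leq \tau$. This holds for $t=0$. If it fails, consider the first time at which $N(v,\bar v) = 0$ for some such $v$ at some point. Parallel transport preserves decomposability, so $((D_t - \Delta)N)(v,\bar v) \leq 0$ there. On the other hand, Lemma \ref{second.variation} gives $(P + \varphi I)^\#(v,\bar v) \geq 0$. Hence
\[((D_t - \Delta)N)(v,\bar v) = 2P^\#(v,\bar v) + 3C\varphi \geq C\varphi > 0,\]
a contradiction. Now let $\varepsilon \to 0$. \qed

\medskip

Let $\h_t \subset \so(TM)$ be the bundle of holonomy algebras of $g(t)$, and let $\pi_t$ be the orthogonal projection to $\h_t$. By the Ambrose--Singer theorem, $\h_t$ is the smallest parallel subbundle containing the image of $R_{g(t)}$.

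\begin{proposition}
\label{lower.bound}
Assume that $R_{g(0)} \succeq 0$. For each $t \in (0,T)$, there is a constant $c>0$ such that $R_{g(t)} \succeq c \, \pi_t$.
\end{proposition}

\textbf{Proof.}
Take $P = R$ in Proposition \ref{comparison}. It suffices to prove that $S(t) \geq c \, \pi_t$. We follow the proof of Lemma 8.2 in \cite{Hamilton}.

We first show that $S(t)$ has constant rank. Extend $S$ to a derivation $S_k$ of $\Lambda^k \so(TM)$. Then $(D_t - \Delta)S_k \geq 0$, and the least eigenvalue $\sigma_k$ of $S_k$ is the sum of the $k$ least eigenvalues of $S$. Suppose that $\sigma_k(q,t) > 0$ for some $q \in M$. Then $\sigma_k(q,s) > 0$ for some $s<t$. Let $f$ solve the scalar heat equation on $M \times [s,t]$, with nonzero initial data satisfying $0 \leq f(\cdot,s) \leq \sigma_k(\cdot,s)$. The weak maximum principle, applied to $S_k - f \id$, gives $\sigma_k(\cdot,t) \geq f(\cdot,t) > 0$ everywhere. Hence $\ker S(t)$ has the same dimension at all points.

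Let $X$ be a smooth local section of $\ker S(t)$. As $S \geq 0$ at earlier times, we have $\langle (D_t S)X,X \rangle \leq 0$. Differentiating $SX = 0$ twice in space gives $\langle (\Delta S)X,X \rangle = 2\sum_i \langle S \, D_{e_i} X,D_{e_i} X \rangle$, where $\{e_i\}$ is an orthonormal frame. Therefore
\[0 \geq \langle (D_t S)X,X \rangle = 2\sum_i \langle S \, D_{e_i} X,D_{e_i} X \rangle + 2 \, |RX|^2.\]
All terms on the right are nonnegative, so they vanish. Thus $\ker S(t)$ is parallel and lies in $\ker R_{g(t)}$. Its orthogonal complement is then parallel and contains the image of $R_{g(t)}$, so it contains $\h_t$. Since $M$ is compact, $S(t)$ has a positive lower bound on this complement. \qed

\begin{proposition}
\label{einstein}
A compact Einstein manifold $(M,g)$ with $R \succeq 0$ is locally symmetric.
\end{proposition}

\textbf{Proof.}
Write $\Ric = \rho \id$, where $\rho \geq 0$. If $\rho = 0$, then all sectional curvatures vanish, so we may assume that $\rho > 0$. Average $R$ at one point over the closure of the holonomy group, and extend the result by parallel transport. This gives a parallel curvature operator $R_0$ with Ricci endomorphism $\rho \id$. Its image lies in the holonomy algebra $\h$, and it commutes with $\ad_X$ for all $X \in \h$. The difference $W = R - R_0$ has image in $\h$ and zero Ricci curvature. We will show that $W = 0$.

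If $P$ is a curvature operator with image in $\h$ and Ricci endomorphism $\sigma \id$, then (\ref{sharp}) and (\ref{bianchi}) give
\[P \# R_0 = (P \# I) R_0 = \sigma R_0 - P R_0.\]
In particular, $PR_0$ is symmetric. Taking $P = R_0$ and $P = W$, we obtain $Q(R_0) = \rho R_0$ and $WR_0 + R_0 W + 2 \, W \# R_0 = 0$. Hence
\begin{equation}
\label{splitting}
Q(aW + bR_0) = Q(aW) + \rho \, b^2 R_0 \qquad \text{for all $a,b \in \mathbb{R}$.}
\end{equation}

The Ricci flow starting at $g$ is $g(t) = (1-2\rho t) \, g$, $0 \leq t < \frac{1}{2\rho}$. Along it, the bundle $\so(TM)$ and its metric and connection do not change, and $D_t = \partial_t$ on this bundle. The curvature operator of $g(t)$ is $aW + aR_0$, where $a(t) = (1-2\rho t)^{-1}$. This operator solves (\ref{evolution}), and $a' = 2\rho a^2$. By (\ref{splitting}), it follows that $aW + bR_0$ solves (\ref{evolution}) for \textit{every} function $b(t)$ with $b' = 2\rho b^2$.

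As $g(t)$ is homothetic to $g$, Proposition \ref{lower.bound} gives $R \succeq \varepsilon R_0$ for some $\varepsilon \in (0,1)$. Choose
\[b(t) = \frac{1-\varepsilon}{1 - 2\rho(1-\varepsilon)t}.\]
At $t=0$, we have $aW + bR_0 = R - \varepsilon R_0 \succeq 0$. By Proposition \ref{comparison}, $W + \frac{b}{a} R_0 \succeq 0$ for all $t < \frac{1}{2\rho}$. As $t \to \frac{1}{2\rho}$, the function $a$ tends to infinity while $b$ stays bounded. Hence $W \succeq 0$. So $W$ has nonnegative sectional curvature and zero Ricci curvature, which forces $W = 0$. Thus $R = R_0$ is parallel. \qed

\section{Proof of the main theorem}

Let $(M,g_0)$ be a compact manifold of dimension $n \geq 4$. Given an orthonormal four-frame $\{e_1,e_2,e_3,e_4\}$ and $\lambda,\mu \in [-1,1]$, the nonzero decomposable vector $v = (e_1 + i\mu e_2) \wedge (e_3 + i\lambda e_4)$ satisfies
\begin{equation}
\label{frame}
R(v,\bar v) = R_{1313} + \lambda^2 R_{1414} + \mu^2 R_{2323} + \lambda^2\mu^2 R_{2424} - 2\lambda\mu \, R_{1234}.
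\end{equation}
Here are the two results on strictly positive curvature that we quote.
\begin{itemize}
\item[(A)] If (\ref{frame}) is positive for all such frames and all $\lambda,\mu \in [-1,1]$, then the normalized Ricci flow converges to a metric of constant positive curvature (\cite{BS1}, Theorem 3).
\item[(B)] A compact K\"ahler manifold with positive holomorphic bisectional curvature is biholomorphic to a complex projective space (Mori \cite{Mori}, Siu and Yau \cite{Siu-Yau}).
\end{itemize}

The following lemma is known (see \cite{Ni-Wolfson}, Sections 3 and 5), and we recall its proof.

\begin{lemma}
\label{hypotheses}
The curvature hypothesis of either Theorem \ref{pinching} or Theorem \ref{main} implies that $R \succeq 0$.
\end{lemma}

\textbf{Proof.}
Let $z,w \in T_p M \otimes \mathbb{C}$ be linearly independent. Every complex symmetric $2 \times 2$ matrix has the form $B^t B$. So there are $z',w' \in \mathbb{C}^2$ whose bilinear Gram matrix is the negative of that of $z,w$. Then $(z,z')$ and $(w,w')$ span a totally isotropic plane. If $M \times \mathbb{R}^2$ has nonnegative isotropic curvature, it follows that $R(z \wedge w,\bar z \wedge \bar w) \geq 0$.

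Now assume the pinching condition. By Takagi's factorization, the span of $z$ and $w$ has a unitary basis in which the bilinear metric is diagonal with nonnegative entries. The real and imaginary parts of the basis vectors are mutually orthogonal. So $z \wedge w$ is a multiple of a vector $v$ as in (\ref{frame}), with $\lambda,\mu \in [0,1]$. Berger's inequality \cite{Berger-inequality} gives $|R_{1234}| \leq \frac{2}{3}(K_{\max} - K_{\min}) \leq 2K_{\min}$. Hence
\[R(v,\bar v) \geq \big( (1+\lambda^2)(1+\mu^2) - 4\lambda\mu \big) K_{\min} \geq 0. \qed\]

\begin{proposition}
\label{strict}
Assume that $R_{g_0} \succeq 0$.
\begin{itemize}
\item[(i)] If the holonomy algebra of $g_0$ is $\so(n)$, then $M$ is diffeomorphic to a spherical space form.
\item[(ii)] If it is $\mathfrak{u}(m)$, where $n=2m$, then the universal cover of $(M,g_0)$ is K\"ahler and biholomorphic to $\mathbb{CP}^m$.
\end{itemize}
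\end{proposition}

\textbf{Proof.}
Let $g(t)$ be the Ricci flow starting at $g_0$. At a given point, $\h_0$ has a basis consisting of curvature endomorphisms parallel transported along finitely many paths. The corresponding elements of $\h_t$ depend continuously on $t$. Hence $\dim \h_t \geq \dim \h_0$ for small $t$.

In case (i), it follows that $\pi_t = I$ for small $t>0$. By Proposition \ref{lower.bound}, we can apply (A) to $g(t)$.

In case (ii), the holonomy group of $g_0$ preserves the center $\mathbb{R}J$ of $\mathfrak{u}(m)$, and so maps $J$ to $\pm J$. After passing to a cover of degree at most two, we may assume that $J$ is a parallel complex structure. For small $t>0$, the metric $g(t)$ is K\"ahler for the same $J$, by short time existence for the K\"ahler--Ricci flow and uniqueness for the Ricci flow. So $\h_t$ is contained in the unitary algebra of $(g(t),J)$, and equals it for dimension reasons. For nonzero tangent vectors $x,y$, the decomposable vector $v = (x - iJx) \wedge (y + iJy)$ is a nonzero element of $\h_t \otimes \mathbb{C}$. By Proposition \ref{lower.bound},
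\[4 \, R_{g(t)}(x,Jx,y,Jy) = R_{g(t)}(v,\bar v) > 0.\]
By (B), the cover is biholomorphic to $\mathbb{CP}^m$. In particular, it is the universal cover. \qed

\medskip

\textbf{Proof of Theorem \ref{main}.}
By Lemma \ref{hypotheses}, we have $R \succeq 0$. By local irreducibility, the holonomy algebra acts irreducibly. If $M$ is Einstein, it is locally symmetric by Proposition \ref{einstein}. It is not flat, so its Einstein constant is positive. By Myers' theorem, its universal cover is a compact symmetric space.

If $M$ is not Einstein, then Schur's theorem provides a point at which $\Ric$ is not scalar. By Proposition \ref{non.einstein}, the holonomy algebra is $\so(n)$ or $\mathfrak{u}(n/2)$, and Proposition \ref{strict} completes the proof. \qed

\medskip

\textbf{Proof of Theorem \ref{pinching}.}
Suppose that $M$ is not locally symmetric. By Lemma \ref{hypotheses} and Proposition \ref{einstein}, we have $R \succeq 0$ and $M$ is not Einstein. Choose a point $p$ at which $\Ric$ is not scalar. Then $K_{\max}(p) > 0$, and so $K_{\min}(p) > 0$. The holonomy algebra at $p$ is therefore irreducible, since an invariant splitting of $T_p M$ would produce planes of zero curvature. By Propositions \ref{non.einstein} and \ref{strict}(i), it only remains to exclude $\mathfrak{u}(m)$, where $n=2m$.

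In that case, the average of $R_p$ over $U(m)$ is a K\"ahler curvature tensor of constant holomorphic sectional curvature, say $4\kappa$. On totally real planes, this average has sectional curvature $\kappa$. Hence $K_{\min}(p) \leq \kappa$, and so $K_{\max}(p) \leq 4\kappa$. The holomorphic sectional curvatures of $R_p$ are thus at most $4\kappa$ and have mean $4\kappa$, so they are all equal. Then $R_p$ is the curvature tensor of a complex space form, and $\Ric$ is scalar at $p$. This contradicts the choice of $p$. \qed

\begin{thebibliography}{99}

\bibitem{Berger-holonomy}
M.~Berger, \textit{Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes,} Bull. Soc. Math. France 83 (1955), 279--330.

\bibitem{Berger-pinching}
M.~Berger, \textit{Les vari\'et\'es riemanniennes $1/4$-pinc\'ees,} Ann. Scuola Norm. Sup. Pisa 14 (1960), 161--170.

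\bibitem{Berger-inequality}
M.~Berger, \textit{Sur quelques vari\'et\'es riemanniennes suffisamment pinc\'ees,} Bull. Soc. Math. France 88 (1960), 57--71.

\bibitem{Bohm-Wilking}
C.~B\"ohm and B.~Wilking, \textit{Manifolds with positive curvature operators are space forms,} Ann. of Math. 167 (2008), 1079--1097.

\bibitem{Bony}
J.M.~Bony, \textit{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es,} Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{Brendle}
S.~Brendle, \textit{Einstein manifolds with nonnegative isotropic curvature are locally symmetric,} Duke Math. J. 151 (2010), 1--21.

\bibitem{BS1}
S.~Brendle and R.~Schoen, \textit{Manifolds with $1/4$-pinched curvature are space forms,} J. Amer. Math. Soc. 22 (2009), 287--307.

\bibitem{BS2}
S.~Brendle and R.~Schoen, \textit{Classification of manifolds with weakly $1/4$-pinched curvatures,} Acta Math. 200 (2008), 1--13.

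\bibitem{Chow-Yang}
B.~Chow and D.~Yang, \textit{Rigidity of nonnegatively curved compact quaternionic-K\"ahler manifolds,} J. Differential Geom. 29 (1989), 361--372.

\bibitem{Cleyton-Swann}
R.~Cleyton and A.~Swann, \textit{Einstein metrics via intrinsic or parallel torsion,} Math. Z. 247 (2004), 513--528; arXiv:math/0211446.

\bibitem{Gu}
H.L.~Gu, \textit{A new proof of Mok's generalized Frankel conjecture theorem,} Proc. Amer. Math. Soc. 137 (2009), 1063--1068.

\bibitem{Hamilton}
R.~Hamilton, \textit{Four-manifolds with positive curvature operator,} J. Differential Geom. 24 (1986), 153--179.

\bibitem{Klingenberg}
W.~Klingenberg, \textit{\"Uber Riemannsche Mannigfaltigkeiten mit positiver Kr\"ummung,} Comment. Math. Helv. 35 (1961), 47--54.

\bibitem{Mok}
N.~Mok, \textit{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature,} J. Differential Geom. 27 (1988), 179--214.

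\bibitem{Mori}
S.~Mori, \textit{Projective manifolds with ample tangent bundles,} Ann. of Math. 110 (1979), 593--606.

\bibitem{Ni-Wolfson}
L.~Ni and J.~Wolfson, \textit{Positive complex sectional curvature, Ricci flow and the differential sphere theorem,} arXiv:0706.0332.

\bibitem{Richard}
T.~Richard, \textit{Stability of nonnegative isotropic curvature under continuous deformations of the metric,} arXiv:1801.08303.

\bibitem{Simons}
J.~Simons, \textit{On the transitivity of holonomy systems,} Ann. of Math. 76 (1962), 213--234.

\bibitem{Siu-Yau}
Y.T.~Siu and S.T.~Yau, \textit{Compact K\"ahler manifolds of positive bisectional curvature,} Invent. Math. 59 (1980), 189--204.

\bibitem{Wilking}
B.~Wilking, \textit{A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack inequalities,} J. Reine Angew. Math. 679 (2013), 223--247.

\end{thebibliography}

\end{document}
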